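# Restricted model completeness: a strict hierarchy, and all finitely generated fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dittmann and Leijnse characterised the fields over which primality of polynomial ideals is diophantine. They showed that global fields have this property. They also asked whether their characterisation by formulas with one universal quantifier can fail in infinite degree of imperfection. We refine their theorem to a sequence of equivalences valid for every field, and prove that the resulting hierarchy is strict at every level. This answers their question. We then prove that every finitely generated field, in every characteristic, satisfies all their conditions.

## 1. Introduction

*Diophantine* means existentially definable, with parameters, in the language of rings. A condition on polynomials is read as a condition on their coefficients. The number of polynomials and a degree bound are fixed but arbitrary, and so is the number of variables unless it is specified.

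A *pair over $K$* is an inclusion $K^*\subseteq K^{**}$ of two elementary extensions of $K$. By the Łoś–Tarski theorem, a formula defines a diophantine set in $K$ if and only if it is preserved upwards in all pairs over $K$.

### Previous results

Dittmann and Leijnse [DL] proved that the following are equivalent for a field $K$.

1. Every pair over $K$ is a regular extension.
2. Primality of polynomial ideals is diophantine over $K$.
3. Maximality of polynomial ideals is diophantine over $K$.

These conditions imply the next one, and they are equivalent to it if $K$ has finite degree of imperfection.

4. Every formula $\forall x\,\psi(x,\bar y)$, with $\psi$ quantifier-free and $x$ a single variable, defines a diophantine set.

They left open whether (4) implies (1) in general.

Their arithmetic examples are the global fields. This case rests on Dittmann's theorem [Di] that having no root is diophantine over a global field, which followed work on non-squares [Po] and non-$n$-th powers [CV].

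There has since been much progress over global fields. It includes a new proof of Dittmann's theorem [Hu], and results showing that all listable sets are diophantine over $\mathbb Q$ [BB] and over many global function fields [PV]. For function fields in one variable over global fields, the valuation rings containing the base field [BDD] and the complements of rings of $S$-integers [DD] are diophantine. To my knowledge, the question of [DL] has remained open, and (4) was not known for any infinite finitely generated field that is not global.

### New results

Call $F'/F$ *$m$-regular* if $L\otimes_FF'$ is a field for every finite extension $L/F$ generated by at most $m$ elements. Thus 1-regular means that $F$ is algebraically closed in $F'$. Regular, or $\infty$-regular, means $m$-regular for all $m$.

**Theorem A.** *For any field $K$ and integer $m\ge1$, the following are equivalent.*

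- $(1_m)$ *Every pair over $K$ is $m$-regular.*
- $(2_m)$ *Being a prime ideal of height at most $m$ is diophantine, in any number of variables.*
- $(2'_m)$ *Primality of ideals of $K[X_1,\dots,X_m]$ is diophantine.*
- $(3_m)$ *Maximality of ideals of $K[X_1,\dots,X_m]$ is diophantine.*

*In characteristic $p>0$, condition (1) holds if and only if (4) holds and $p$-independence of $m$-tuples is diophantine for every $m$.*

Condition (4) is equivalent to $(1_1)$ by [DL, Proposition 2.7], and (1) is the conjunction of all the $(1_m)$. The next theorem shows that all these levels are different.

**Theorem B.** *Let $F_0$ be any field of characteristic $p>0$.*

*(a) For each integer $m\ge1$ there is a regular extension $K/F_0$ that satisfies $(1_m)$ but not $(1_{m+1})$. In fact, $p$-independence of $(m+1)$-tuples is not diophantine in $K$.*

*(b) There is a regular extension of $F_0$ of infinite degree of imperfection that satisfies (1).*

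In particular, **(4) does not imply (1)**.

**Theorem C.** *Every finitely generated field satisfies (1)–(4).*

So over every finitely generated field, for instance $\mathbb Q(t)$ or $\mathbb F_2(t_1,\dots,t_r)$, the following are diophantine: not being an $n$-th power, having no root, being irreducible, and generating a prime or maximal ideal.

Theorems A and B are proved in Sections 2 and 3. For Theorem C we specialise a polynomial to a global residue field, and we make every step of the specialisation existential. Sections 4–6 provide the three ingredients, and Section 7 combines them.

## 2. Proof of Theorem A

By definition, $m$-regularity is transitive in towers.

**Lemma 2.1.** *Let $F'/F$ be $m$-regular. Let $L/F$ be finitely generated of transcendence degree $d$, with $\dim_L\Omega_{L/F}\le d+m$. Then $L\otimes_FF'$ is a domain.*

*Proof.* Choose elements of $L$ whose differentials form a basis of $\Omega_{L/F}$. Then $L$ is separable algebraic over the field they generate, so $d$ of them, say $t_1,\dots,t_d$, form a transcendence basis. Choose a regular affine model $X$ of $L/F$ such that $t:X\to\mathbb A^d$ is quasi-finite and $\Omega_{X/F}$ is free on a basis containing the $dt_i$.

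Choose a closed point $x\in X$ whose image $c$ has residue field separable over $F$. Let $g_1,\dots,g_d$ be local parameters at $c$. Their differentials form a basis of $\Omega_{\mathbb A^d/F}\otimes\kappa(c)$, so they are independent in $\Omega_{X/F}\otimes\kappa(x)$. Consider the exact sequence
$$\mathfrak m_x/\mathfrak m_x^2\to\Omega_{X/F}\otimes\kappa(x)\to\Omega_{\kappa(x)/F}\to0 .$$
Since $X$ is regular, it shows that the $g_i$ generate $\mathfrak m_x$ and that $\dim\Omega_{\kappa(x)/F}\le m$.

Hence $\kappa(x)$ is generated by $m$ elements over the separable closure of $F$ in $\kappa(x)$. By the primitive element theorem it is generated by $m$ elements over $F$. So $\kappa(x)\otimes_FF'$ is a field. The maximal ideal of the point of $X_{F'}$ above $x$ is therefore generated by $g_1,\dots,g_d$, and this point is regular.

The scheme $X_{F'}$ is irreducible, since $F$ is algebraically closed in $F'$. It is Cohen–Macaulay, since $X$ is. As it has a regular point, it is integral. ∎

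**Corollary 2.2.** *If $F'/F$ is $m$-regular and $E/F$ is regular, then $E'=\operatorname{Frac}(E\otimes_FF')$ is $m$-regular over $E$.*

*Proof.* Let $L/E$ be finite and generated by $m$ elements. Since $E/F$ is separable, $L$ is a directed union of fields to which Lemma 2.1 applies. So $L\otimes_FF'$ is a domain. Its localisation $L\otimes_EE'$ is a domain of finite dimension over $E'$, hence a field. ∎

*Proof of Theorem A.* Primality is first-order, uniformly in the field [DL, Lemma 2.2]. The dimension of a zero set is quantifier-free definable, by quantifier elimination for algebraically closed fields.

Assume $(1_m)$. A prime of height at most $m$ in $K^*[X_1,\dots,X_n]$ has residue field $L$ with $\dim\Omega_{L/K^*}\le n\le\operatorname{trdeg}(L/K^*)+m$. By Lemma 2.1 it stays prime over $K^{**}$. This gives $(2_m)$, and $(2'_m)$ is a special case.

A maximal ideal is a zero-dimensional prime, so $(2'_m)$ implies $(3_m)$. Under $(3_m)$, maximal ideals of $K^*[X_1,\dots,X_m]$ stay maximal over $K^{**}$, which is $(1_m)$.

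Finally, an extension is separable if and only if it preserves $p$-independence. The last assertion follows from this, Łoś–Tarski, and the equivalence of (4) with $(1_1)$. ∎

## 3. Proof of Theorem B

We make prescribed relations diophantine by adjoining points of curves, an idea that goes back to Fried and Kollár [FK]. The construction is functorial. It therefore supplies self-embeddings, which prevent other relations from being diophantine.

### 3.1. A diophantine set that can be controlled

Fix a prime $\ell\ge5$ different from $p$. Put $g=(\ell-1)(\ell-2)/2$, and fix a multiple $e>4g$ of $\ell$. Let $k_1=F_0(z_1,\dots,z_e)$ with independent variables $z_i$, and put $\varphi(T)=\prod_i(T-z_i)$.

For $b$ in a field $F\supseteq k_1$ with $\varphi(b)\ne0$, let $C_b$ be the smooth projective curve of genus $g$ given by
$$X^\ell+\varphi(b)Y^\ell+\varphi(b)^2Z^\ell=0 .$$
Define the diophantine set
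$$B(F)=\{b\in F:\varphi(b)\ne0,\ C_b(F)\neq\emptyset\}.$$
For every $\mathbb Z$-valued valuation $v$ of $F$,
$$b\in B(F)\ \Longrightarrow\ \ell\mid v(\varphi(b)).\tag{3.1}$$
Indeed, otherwise the nonzero terms of the equation would have distinct values modulo $\ell$.

**Lemma 3.1.** *Let $F\supseteq k_1$.*

*(a) If $T$ is the function field of a smooth projective geometrically integral $F$-curve of genus at most $g$, then $B(T)\subseteq F$. If $T/F$ is purely transcendental, then $B(T)=B(F)$.*

*(b) Let $b_1,\dots,b_s\in F[x]$ have degree one, and let $F'$ be the function field of $C_{b_1}\times\dots\times C_{b_s}$ over $F(x)$. Then $B(F')=B(F)\cup\{b_1,\dots,b_s\}$.*

*Proof.* (a) Suppose $b\in B(T)\setminus F$. Over $\bar F$ write $b=\psi^q$, where $q$ is a power of $p$ and $\psi$ is a separable map to $\mathbb P^1$ of degree $D$. Put $\Sigma=\{z_i\}$ and $\Sigma'=\{z_i^{1/q}\}$. By (3.1), every point of $\psi^{-1}(\Sigma')$ has multiplicity divisible by $\ell$. Riemann–Hurwitz gives
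$$(e-2)D+2-2g\le\#\psi^{-1}(\Sigma')\le eD/\ell,$$
which contradicts $e>4g$.

The second assertion follows one variable at a time, since a projective $F$-curve with an $F(x)$-point has an $F$-point.

(b) Let $b\in B(F')$. For each $j$, apply (a) to $C_{b_j}$ over the function field of the other factors. This shows that $b$ is independent of every factor, so $b\in F(x)$.

An $F'$-point of $C_b$ is now a rational map $\prod_jC_{b_j}\dashrightarrow C_b$ over $F(x)$. Such a map factors through one projection. Indeed, over the algebraic closure, its composite with an embedding into the Jacobian is a sum of maps from the factors. If two of these were nonconstant, $C_b$ would be stable under infinitely many translations, which is impossible for $g\ge2$.

So $b\in B(T)$, where $y=b_j$ for some $j$, $F(y)=F(x)$ and $T=F(y)(C_y)$. Since $\ell\mid e$, we may replace $\varphi(y)$ by $\varphi(y)/y^e$ in the equation of $C_y$. Thus $C_y$ has good reduction outside $\Sigma$, including at $y=\infty$, where the fibre has the point $(1:-1:0)$.

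Suppose $b\in F$. The field $T/F$ has a model with a smooth rational point, so $b\in B(F)$ by the Lang–Nishimura lemma.

Suppose $b\notin F$. Write $b=\psi^q$ with $\psi\in\bar F(y)$ separable of degree $D$. By good reduction, each place of $\bar F(y)$ outside $\Sigma$ extends to $T\bar F$ with ramification index one. By (3.1), the points of $\psi^{-1}(\Sigma')\setminus\Sigma$ have multiplicity divisible by $\ell$. Hence
$$(e-2)D+2\le\#\psi^{-1}(\Sigma')\le e+e(D-1)/\ell .$$
This forces $D=1$, and then $\psi(\Sigma)=\Sigma'$.

So there is a permutation $\pi$ such that the $q$-th power of the cross-ratio of any four $z_i$ equals the cross-ratio of the corresponding $z_{\pi(i)}$. A cross-ratio has degree one in each of its four variables. Therefore $q=1$ and $\pi$ fixes every four-element subset. So $\pi$ is trivial and $b=y$. ∎

### 3.2. Coding maximal ideals

Fix $m\in\{1,2,\dots,\infty\}$. Let $\nu$ range over the triples $(n,d,r)$ of positive integers with $n\le m$. Let $R_\nu(F)\subseteq F^{s}$, where $s=s(\nu)$, consist of the coefficient tuples of $r$ polynomials of degree at most $d$ that generate a maximal ideal of $F[X_1,\dots,X_n]$. If $F'/F$ is $m$-regular, then
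$$R_\nu(F')\cap F^s=R_\nu(F).\tag{3.2}$$

Let $k$ be obtained from $k_1$ by adjoining independent variables $\gamma_{\nu i}$ and $\mu_{\nu i}$, for all $\nu$ and $0\le i\le s(\nu)$. The *marks* of $(\nu,a,x)$, where $a=(a_1,\dots,a_s)$, are
$$b_0=\gamma_{\nu0}x,\qquad b_i=\gamma_{\nu i}x+a_i\quad(1\le i\le s),\qquad b_{s+1}=\sum_{i=0}^s\mu_{\nu i}b_i .$$

Let $F\supseteq k$ and $a\in R_\nu(F)$. The *block* of $(\nu,a)$ is the function field of $C_{b_0}\times\dots\times C_{b_{s+1}}$ over $F(x)$, where $x$ is a new variable. It is regular over $F$. Let $F^+$ be the fraction field of the tensor product over $F$ of all blocks. Put
$$\Gamma(F)=F\cup F^+\cup F^{++}\cup\cdots .$$
This field is regular over each of its stages.

**Lemma 3.2.** *Let $F/k$ be purely transcendental and $K=\Gamma(F)$. Then $a\in R_\nu(K)$ if and only if there is $x\in K^\times$ such that all marks of $(\nu,a,x)$ lie in $B(K)$. In particular, every $R_\nu(K)$ is diophantine.*

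*Proof.* Necessity follows from the construction and (3.2).

For the converse, well-order the blocks compatibly with the stages, and adjoin them one at a time. By Lemma 3.1, $B(K)$ consists of $B(k_1)\subseteq k_1$ and the marks of the blocks.

Suppose the marks $b_0,\dots,b_{s+1}$ of $(\nu,a,x)$ lie in $B(K)$, with $x\neq0$. They do not all lie in $k_1$, since the relation $b_{s+1}=\sum\mu_{\nu i}b_i$ would then force $b_0=0$. Let $(\nu',a',x')$ be the last block that contributes one of them.

Each $b_i$ is a polynomial of degree at most one in $x'$ over the preceding field. Its coefficient $\kappa_i$ of $x'$ is either $0$, or some $\gamma_{\nu'j}$, or $\eta=\sum_j\mu_{\nu'j}\gamma_{\nu'j}$. Not all $\kappa_i$ vanish, and
$$\kappa_{s+1}=\sum_{i=0}^s\mu_{\nu i}\kappa_i .$$

Compare homogeneous parts in the variables $\mu$. Degree two shows that $\kappa_i\ne\eta$ for $i\le s$. Degree zero shows that $\kappa_{s+1}\in\{0,\eta\}$. Degree one then gives $\kappa_{s+1}=\eta$, $\nu=\nu'$ and $\kappa_i=\gamma_{\nu i}$ for all $i\le s$.

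So each $b_i$ is the $i$-th mark of that block. Hence $x=x'$ and $a=a'$, and $a\in R_\nu(K)$ by (3.2). ∎

### 3.3. End of the proof

Take $F=k(u_1,u_2,\dots)$ and $K=\Gamma(F)$. Then $K/F_0$ is regular, and $K$ has infinite degree of imperfection. By Lemma 3.2 and Theorem A, $K$ satisfies $(1_n)$ for every integer $n\le m$. Taking $m=\infty$ proves (b).

Now let $m$ be finite. By (3.2), an $m$-regular $k$-embedding $\sigma:E\to E'$ extends to an embedding $E^+\to E'^+$ that sends the block of $(\nu,a)$ to the block of $(\nu,\sigma a)$. This extension is again $m$-regular. Indeed, it is the composite of $E^+\to\operatorname{Frac}(E^+\otimes_EE')$, to which Corollary 2.2 applies, and the regular extension adjoining the remaining blocks.

So $\Gamma$ is a functor on $m$-regular $k$-embeddings. By induction on the stages, $K$ is the union of its subfields $K_n=\Gamma(k(u_1,\dots,u_n))$.

We use a variant of Mac Lane's classical inseparable extension. Given $n$, write
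$$a_i=u_{n+i}\quad(1\le i\le m+1),\qquad w_i=u_{n+m+1+i}\quad(0\le i\le m).$$
Define a $k$-embedding $\sigma:F\to F$ by
$$\sigma u_j=u_j\ \ (j\le n+m),\qquad \sigma a_{m+1}=w_0^p+\sum_{i=1}^ma_iw_i^p,\qquad\sigma u_j=u_{j+m}\ \ (j>n+m+1).$$
Then $F$ is obtained from $\sigma F$ by adjoining independent variables $w_1,\dots,w_m$ and a $p$-th root of $c=\sigma a_{m+1}-\sum_{i=1}^m a_iw_i^p$.

Let $L/\sigma F$ be finite and generated by $m$ elements. By Cartier's equality [Ma, Theorem 26.10], the kernel of the map $\Omega_{\sigma F}\otimes L\to\Omega_L$ of absolute differentials has dimension $\dim\Omega_{L/\sigma F}\le m$. The elements $\sigma a_1,\dots,\sigma a_{m+1}$ are $p$-independent in $\sigma F$, so they are not all $p$-th powers in $L$. Thus $c$ is not a $p$-th power in $L(w_1,\dots,w_m)$, and $L\otimes_{\sigma F}F$ is a field. So $\sigma$ is $m$-regular.

The embedding $\Gamma(\sigma):K\to K$ fixes $K_n$. It sends the $p$-independent tuple $(a_1,\dots,a_{m+1})$ to a $p$-dependent tuple. Existential formulas are preserved by embeddings that fix their parameters, and $n$ was arbitrary. So $p$-independence of $(m+1)$-tuples is not diophantine in $K$.

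Since $(m+1)$-regular extensions preserve $p$-independence of $(m+1)$-tuples, $(1_{m+1})$ fails. ∎

## 4. A uniform version of Dittmann's theorem

The residue fields that occur in Section 7 vary. We therefore need one formula that works in all extensions of a given degree. As in [Di], we use cyclic algebras and the following theorem of Fein, Kantor and Schacher [FKS]: *a finite transitive permutation group of degree greater than one contains a fixed-point-free element of prime power order.*

**Proposition 4.1.** *Let $k$ be a global field without real places, and let $N\ge1$ and $n\ge2$. There is an existential formula $\rho$ with parameters in $k$ such that, for every separable $k'/k$ of degree $N$ and every monic $f\in k'[X]$ of degree $n$,*
$$f\text{ irreducible and separable}\ \Longrightarrow\ k'\models\rho(f)\ \Longrightarrow\ f\text{ has no root in }k'.$$

*Proof.* Let $S$ be a finite set of at least two finite places of $k$. The ring $\mathcal O_S(k')$ of elements integral at all places above $S$ is existentially definable, uniformly in $k'$. To see this, take a central simple $k$-algebra $A$ of odd prime degree greater than $N$, ramified exactly at $S$. Then $A\otimes k'$ is ramified exactly above $S$. By [Di, Proposition 2.9], $\mathcal O_S(k')$ is the set of reduced traces of its elements of reduced norm one.

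*The formula.* Let $\ell\le n$ be prime, and put $d=\ell N$. Let $M/k$ be cyclic of degree $d$, with faithful character $\chi$. Write $(\chi,a)$ for the class of the associated cyclic algebra.

Choose a place $s_0$ inert in $M$, and $a_0\in k^\times$ with $\operatorname{inv}_{s_0}(\chi,a_0)=1/d$. Let $\mu$ be the minimal polynomial of a generator of $M$. Put
$$\eta(a)=\frac a{(1-a)^2},\qquad H(Y)=\frac{\mu(Y)-Y^d+Y^{d-1}}{\eta(a_0)},\qquad h_a(Y)=Y^d-Y^{d-1}+\eta(a)H(Y).$$
Then $h_a$ is monic of degree $d$, and $h_{a_0}=\mu$.

Let $S$ contain $s_0$, the places ramified in $M$, and the poles of the coefficients of $H$. Choose $a_1\in k\setminus\{0,1\}$ close to $a_0$ at $s_0$ and close to $1$ at the rest of $S$. Then:

- $(\chi,a_1)$ has invariant $1/d$ at $s_0$ and invariant $0$ at the rest of $S$;
- $h_{a_1}$ is irreducible and separable over $k_{s_0}$.

Choose $\varepsilon\in k^\times$ so small at $S$ that $1+\varepsilon\mathcal O_F$ consists of nonzero norms from $M\otimes_kF$, for every $s\in S$ and every finite $F/k_s$. This is possible by Hensel's lemma applied to the polynomial $\mathrm N_{M/k}(1+T\xi)$, where $\operatorname{Tr}\xi=1$.

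Let $\rho_\chi(f)$ be the following existential statement.

> There is $a\in a_1(1+\varepsilon\mathcal O_S(k'))$, $a\ne1$, which is a norm from $M\otimes_kB$ to $B=k'[X,Y]/(f(X),h_a(Y))$.

For every $a\in a_1(1+\varepsilon\mathcal O_S(k'))$ we have
$$\sum_{P\mid S}\operatorname{inv}_P(\chi,a)=N/d=1/\ell .\tag{4.1}$$

For each $\ell$, choose $J$ jointly linearly disjoint fields $M$ as above, where $2^J>N\cdot n!$. Let $\rho$ be the disjunction of the resulting formulas $\rho_\chi$.

*The second implication.* Suppose that $a$ witnesses $\rho_\chi(f)$ and that $f$ has a root in $k'$. Let $P\nmid S$ be a finite place of $k'$.

If $a$ is a unit at $P$, then $\operatorname{inv}_P(\chi,a)=0$. Otherwise $\eta(a)\equiv0$ and $h_a\equiv Y^{d-1}(Y-1)$ modulo $P$. Then $h_a$ has a root in $k'_P$, so there is a $k'$-homomorphism $B\to k'_P$. Hence $a$ is a local norm, and again $\operatorname{inv}_P(\chi,a)=0$. Together with (4.1), this contradicts the reciprocity law.

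*The first implication.* Let $f$ be irreducible and separable, with splitting field $\Omega/k'$. By [FKS], there are a prime $\ell\le n$ and $\sigma\in\operatorname{Gal}(\Omega/k')$ all of whose cycles on the roots have length divisible by $\ell$. Since $[\Omega:k]<2^J$, one of the fields $M$ chosen for $\ell$ satisfies $M\cap\Omega=k$. By Chebotarev's theorem there is a place $P_1\nmid S$ of $k'$ that is inert in $Mk'$ and is unramified in $\Omega$ with Frobenius $\sigma$.

By (4.1) there is a class $\alpha\in\operatorname{Br}(k')$ with the invariants of $(\chi,a_1)$ above $S$, invariant $-1/\ell$ at $P_1$, and invariant $0$ elsewhere. It is split by $Mk'$ locally, hence globally. So $\alpha=(\chi,a)$ for some $a$.

The quotient $a/a_1$ is a local norm above $S$. After multiplying $a$ by a global norm, we may assume that it is as close to $a_1$ above $S$ as we wish. In particular, we arrange that $a\in a_1(1+\varepsilon\mathcal O_S(k'))$, that $a\ne1$, and that $h_a$ is separable. By Krasner's lemma we also arrange that
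$$k'_P[Y]/(h_a)\cong k'_P[Y]/(h_{a_1})\qquad\text{for all }P\mid s_0 .$$

Now $B$ is a product of global fields. Their completions above $P_1$ contain a root of $f$, so they have degree divisible by $\ell$ over $k'_{P_1}$. Their completions above $s_0$ contain a root of $h_{a_1}$, so they contain an extension of $k_{s_0}$ of degree $d$. Hence every factor of $B$ splits $\alpha$ locally, and so globally. Therefore $a$ is a norm from $M\otimes_kB$. ∎

## 5. A diophantine set between a polynomial ring and a valuation ring

Let $k$ be a global field with a finite place $v_0$. In characteristic zero assume that $v_0$ is non-dyadic. In positive characteristic assume that it has degree one over the constant field. Let $u=(u_1,\dots,u_r)$, with $r\geq 1$, and put
$$\mathbb K=k_{v_0}((u_1))\cdots((u_r)).$$
Let $w$ be the natural valuation of rank $r$ on $\mathbb K$, with residue field $k_{v_0}$. Let $v$ be its composite with $v_0$, with value group $\mathbb Z^{r+1}$. Then $\mathcal O_v\subseteq\mathcal O_w$, and $w(u_1)$ is the least positive value of $w$.

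**Proposition 5.1.** *There are a finite set $S_0$ of finite places of $k$ and an existential formula $\theta(x,\delta)$ with parameters in $k[u]$ such that:*

*(a) if $\delta\in k^\times$ and $\mathbb K\models\theta(x,\delta)$, then $x\in\mathcal O_w$;*

*(b) if $x\in k[u]$, then $k(u)\models\theta(x,\delta)$ for all $\delta\in k^\times$ sufficiently small at $S_0$.*

### 5.1. Characteristic zero

The use of quadratic forms ramified at two places follows Kim and Roush [KR]. We need the following local–global principle.

> An $(r+2)$-fold Pfister form over $k(u)$ is hyperbolic if it is hyperbolic over $k_s(u)$ for every place $s$ of $k$.

This is Jannsen's theorem that $H^{r+2}(k(u),\mathbb Z/2)$ injects into $\bigoplus_sH^{r+2}(k_s(u),\mathbb Z/2)$ [Ja, Theorem 0.1], combined with the Milnor conjecture [OVV] and the Arason–Pfister Hauptsatz.

Choose a second non-dyadic finite place $v_1$, and put $S_0=\{v_0,v_1\}$. Choose $\varepsilon\in k$ that is a nonsquare unit at both places. The quaternion algebra ramified exactly at $S_0$ is split by $k(\sqrt\varepsilon)$. So it has the form $(\varepsilon,b)$, and $v_0(b)$ is odd.

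For $1\le j\le r$, put $e_{jj}=\varepsilon$ and $e_{ij}=u_i$ for $i\ne j$. Define
$$q_j=\langle1,-b\rangle\otimes\bigotimes_{i=1}^r\langle1,-e_{ij}\rangle .$$

**Claim 1.** *If $y\ne0$ is represented by $q_j$ over $\mathbb K$, then the $u_j$-coordinate of $v(y)$ is even.*

Nonzero values of $\langle1,-\varepsilon\rangle$ have valuation in $2\mathbb Z^{r+1}$. The form $q_j$ is an orthogonal sum of scalar multiples of this binary form. The scalars have pairwise distinct valuations modulo $2\mathbb Z^{r+1}$, all with $u_j$-coordinate zero. The claim follows.

**Claim 2.** *Let $I\subseteq\{1,\dots,r\}$, $M\geq1$ and $G=\prod_{i\in I}(1-e_{ij}u_i^{2M})$. Let $P\in k[u]$ satisfy $\deg_{u_i}P\le\deg_{u_i}G$ for all $i$. Then $G+\delta P$ is a nonzero value of $q_j$ over $k(u)$ for all $\delta\in k$ sufficiently small at $S_0$.*

Fix $s\in S_0$. Evaluate $\bigotimes_{i\in I}\langle1,-e_{ij}\rangle$ on tuples of polynomials over $k_s$ in the variables $u_i$, $i\in I$, of degree at most $M$ in each. This is a polynomial map into the finite-dimensional space of polynomials that satisfy the degree bounds on $P$.

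The point $\bigotimes_{i\in I}(1,u_i^M)$ maps to $G$. The derivative at this point is twice the tensor product of the maps
$$(Y,Y')\longmapsto Y-e_{ij}u_i^MY'\qquad(\deg Y,\deg Y'\le M).$$
Each of these maps onto the polynomials in $u_i$ of degree at most $\deg(e_{ij}u_i^{2M})$. By the implicit function theorem, $q_j$ represents $G+\delta P$ over $k_s(u)$ for small $\delta$.

For $s\notin S_0$, the form $q_j$ is hyperbolic over $k_s(u)$. By the local–global principle, $q_j\otimes\langle1,-(G+\delta P)\rangle$ is hyperbolic over $k(u)$. This proves the claim.

Let $Z_j$ be defined by the following condition on $y$:
$$1-\varepsilon y^2+\delta y^2/u_j\ \text{ is a nonzero value of }q_j.$$
Let $\theta(x,\delta)$ say that there are $y_i\in Z_i$ such that
$$\prod_{i=1}^r(1-e_{i1}y_i^2)+\delta u_1x^2\ \text{ is a nonzero value of }q_1 .$$

In $\mathbb K$ we have $Z_j\subseteq\mathcal O_v$. Indeed, if $v(y)<0$, then $\delta y^2/u_j$ is the dominant term, contradicting Claim 1. In the same way, $\theta(x,\delta)$ then implies $\delta u_1x^2\in\mathcal O_v$. So $w(u_1)+2w(x)\ge0$, and hence $w(x)\ge0$. This proves (a).

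For (b), take $y_i=u_i^M$ with $M$ large. Apply Claim 2 with $I=\{j\}$ for each $j$, and then with $j=1$ and $I=\{1,\dots,r\}$. ∎

### 5.2. Positive characteristic

Here the proof is elementary and includes characteristic two. The following lemma takes the place of the local–global principle.

**Lemma 5.2.** *Let $R$ be a commutative $\mathbb F_q$-algebra, let $F\in1+tR[t]$, and put $\Lambda=R[t]/(F)$. Let $\lambda:\Lambda\to W$ be an $\mathbb F_q$-linear map to a finite vector space. Then there is $P\in\mathbb F_q[t]$ with $P(0)=1$ such that*
$$\lambda(P\Lambda)=\{\lambda(PAB):A\in R,\ B\in\mathbb F_q[t]\}.$$

*Proof.* Call a linear form $\mu$ on $\Lambda$ *torsion* if $\mu(Q\Lambda)=0$ for some $Q\in\mathbb F_q[t]$ with $Q(0)=1$. We first show that $\mu$ is torsion whenever the bilinear form $\mu(AB)$ on $R\times\mathbb F_q[t]$ has finite rank.

Write $F=1+\sum_{i=1}^es_it^i$ with $e\ge1$. By the rank assumption, the space
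$$V=\{B\in\mathbb F_q[t]:\mu(Rt^iB)=0\text{ for }0\le i<e\}$$
has finite codimension. The relation $F=0$ shows that $V'=\{B:tB\in V\}$ is contained in $V$. Multiplication by $t$ embeds $\mathbb F_q[t]/V'$ into $\mathbb F_q[t]/V$, so $V'=V$. Hence $V$ is a nonzero ideal whose generator is prime to $t$. Thus $\mu$ is torsion.

For each of the finitely many $\chi\in W^\vee$ for which $\chi\lambda$ is torsion, choose a corresponding $Q$. Let $P$ be the product of these polynomials, and put $W'=\lambda(P\Lambda)$.

If $\chi$ is nonzero on $W'$, then the bilinear form $\chi\lambda(PAB)$ has infinite rank. Otherwise $\chi\lambda(P\,\cdot)$ would be torsion, so $\chi\lambda$ would be torsion, and $\chi$ would vanish on $W'$ by the choice of $P$.

Choose finite subspaces of $R$ and $\mathbb F_q[t]$ on which all these forms have rank at least $\dim W'$. Take $A$ and $B$ uniformly at random in them. A nontrivial additive character applied to a bilinear form of rank $a$ has mean $q^{-a}$. By Fourier inversion on $W'$, the element $\lambda(PAB)$ takes each value in $W'$ with probability at least
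$$\frac1{|W'|}\Bigl(1-\frac{|W'|-1}{|W'|}\Bigr)>0 .\qquad∎$$

*Proof of Proposition 5.1 in characteristic $p$.* Let $\mathbb F_q$ be the constant field of $k$, and let $u_0\in k$ be a uniformiser at $v_0$. Then $\mathbb K=\mathbb F_q((u_0))\cdots((u_r))$. Put $R_j=\mathbb F_q[u_0,\dots,u_j]$ and $K_0=\operatorname{Frac}R_r$.

Call $X\subseteq K_0$ *certifiable* if some existential formula with parameters in $R_r$ holds in $K_0$ for all elements of $X$, and holds in $\mathbb K$ only for elements of $\mathcal O_v$. Finite subsets of $R_r$ are certifiable. So are sums and products of two certifiable sets. We show that $R_r$ is certifiable.

For $L=K_0$ or $L=\mathbb K$, consider the diophantine $\mathbb F_q$-subspace
$$\mathcal N(L)=\Bigl\{y_0^q-y_0+\sum_{i\ne0}u_0^{i_0}\cdots u_r^{i_r}\,y_i^q\ :\ y_i\in L\Bigr\},$$
where $i$ runs over $\{0,\dots,q-1\}^{r+1}$. The constant-term map $\mathbb K\to\mathbb F_q$ kills both $\mathcal N(\mathbb K)$ and the maximal ideal of $\mathcal O_v$. Therefore
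$$z\in\mathcal O_v,\quad y\ne0,\quad z/y-1\in\mathcal N(\mathbb K)\quad\Longrightarrow\quad y\in\mathcal O_v .\tag{5.1}$$

Write $\mathcal N=\mathcal N(K_0)$. Each $y\in K_0$ is uniquely of the form $\sum_iu_0^{i_0}\cdots u_r^{i_r}y_i^q$, and it is congruent to $C(y):=y_0$ modulo $\mathcal N$. Iterating $C$ shows that every polynomial is congruent to its constant term.

*Step 1: $\mathbb F_q[t]$ is certifiable for each $t=u_j$.* This step adapts an argument of Pheidas [Ph].

If $1/y-1/t=s^q-s$ in $\mathbb K$, then $y/t\in\mathcal O_v$. Otherwise the left side would have the negative value $-v(t)$, which is not divisible by $q$. The equation is solvable in $K_0$ when $y=t^{q^a}$. So $\{1-t^{q^a-1}:a\ge1\}$ is certifiable.

For $x\in\mathbb F_q[t]$, the polynomial $F=1+tx^q$ is squarefree and prime to $t$. Hence it divides some $z=1-t^{q^a-1}$, and then $z/F-1\in\mathcal N$. By (5.1), these polynomials $F$ form a certifiable set. In $\mathbb K$, the condition $1+tx^q\in\mathcal O_v$ implies $tx\in\mathcal O_v$. So $t\mathbb F_q[t]$ is certifiable, and hence so is $\mathbb F_q[t]$.

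*Step 2: if $R_{j-1}$ is certifiable, so is $R_j$.* Put $t=u_j$, and let $F\in1+tR_j$. The rule
$$\lambda(y)=ty/F\bmod\mathcal N$$
defines a linear map on $\Lambda=R_j/(F)$.

The image of $\lambda$ is finite. Indeed, $C(y/F)=C(yF^{q-1})/F$ for $y\in R_j$, and the new numerator has smaller total degree than $y$ whenever $\deg y>\deg F$.

The element $t$ is invertible in $\Lambda$. By Lemma 5.2 there are $P,B\in\mathbb F_q[t]$ and $A\in R_{j-1}$ such that
$$P(0)=1,\qquad\lambda(PAB)=-\lambda(Pt^{-1}).$$
Put $z=P(1+tAB)$. Then $z-F=ty$ for some $y\in R_j$, and $y=P(t^{-1}+AB)$ in $\Lambda$. So $\lambda(y)=0$, which says that $z/F-1\in\mathcal N$.

The element $z$ lies in the set $\mathbb F_q[t]\cdot(1+t\cdot R_{j-1}\cdot\mathbb F_q[t])$, where products are taken elementwise. This set is certifiable and does not depend on $F$. By (5.1), $1+tR_j$ is certifiable. Hence so is $R_j=R_{j-1}+(1+tR_j)$.

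*Step 3: the formula.* Let $S_0$ be the set of zeros of $u_0$ in $k$. The ring $\mathfrak o$ of elements of $k$ integral at $S_0$ has a finite basis $\omega_1,\dots,\omega_s$ over $\mathbb F_q[u_0]_{(u_0)}$. Let $\theta(x,\delta)$ say that
$$\delta x(1+u_0x_0)=\omega_1x_1+\dots+\omega_sx_s$$
for some $x_0,\dots,x_s$ satisfying the formula that certifies $R_r$.

Statement (a) holds because $1+u_0x_0\in\mathcal O_v^\times$ and $k^\times\subseteq\mathcal O_w^\times$. Statement (b) holds because $\delta x\in\mathfrak o[u]$ for small $\delta$. ∎

## 6. A diophantine set of constants meeting all Hilbert sets

Let $k$ be a global field and $t=(t_1,\dots,t_r)$. Call $h\in k[t][X]$ *admissible* if it is monic, irreducible and separable in $X$. Put
$$H(h)=\{c\in k^r:h(c,X)\text{ is irreducible and separable}\}.$$

**Proposition 6.1.** *Let $K\supseteq k$ be a field, and let $E/k$ be an elliptic curve of rank at least $6$ with $E(K)=E(k)$. Let $g$ be admissible, and let $v_0$ be a finite place of $k$. There are sets $D\subseteq H(g)$ and $\Delta\subseteq k^\times$, both diophantine in $K$, such that:*

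*(a) $v_0(c_i)>0$ for all $c\in D$ and all $i$;*

*(b) $D$ meets $H(h)$ for every admissible $h$;*

*(c) $\Delta$ has elements arbitrarily small at any given finite set of finite places.*

Using an elliptic curve to define constants goes back to Denef [De].

*Proof.* Let $z=1/x$, where $x$ is a Weierstrass coordinate. For a finite place $s$, the open subgroups of $E(k_s)$ have finite index and form a neighbourhood basis at the origin. So there is $M\geq1$ such that $v_0(z(P))>0$ for all $P\in A:=M\,E(k)$. For the same reason, $\Delta=z(A)\setminus\{0\}$ satisfies (c).

Define $\Phi:A^{16r}\to k^r$ by applying the map
$$(P_1,\dots,P_{16})\longmapsto\sum_{i=1}^8z(P_{2i-1})z(P_{2i})$$
to each of $r$ groups of $16$ coordinates. A *box* is a product of $16r$ cosets of subgroups $M'A$ in $A$, with $M'\ge1$. Since $E(K)=E(k)$, the set $\Delta$ and the image of every box under $\Phi$ are diophantine in $K$.

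**Claim.** *Fix a box. For all primes $\pi$ outside a set of Dirichlet density zero, and all $\bar c\in\mathbb F_\pi^r$, there is a smaller box on which $\Phi$ reduces to $\bar c$.*

We use Gallagher's larger sieve argument [Ga]. Let $Y$ be one of the cosets. Call $\pi$ *bad* if $z(Y)$ meets at most $|\mathbb F_\pi|^{5/8}+1$ classes of $\mathbb P^1(\mathbb F_\pi)$.

The Néron–Tate height is quadratic and the rank is at least $6$. So, for large $J$, the set $z(Y)$ contains $J$ distinct elements of logarithmic height $O(J^{1/3})$. Any two of them are congruent modulo $O(J^{1/3})$ primes. By Cauchy–Schwarz, a bad prime of norm at most $J$ accounts for at least
$$J^2/(J^{5/8}+1)-J\gg J^{11/8}$$
ordered congruent pairs. So there are $O(J^{23/24})$ bad primes of norm at most $J$, and the bad primes have density zero.

Now let $\pi$ be bad for none of the cosets, and put $Q=|\mathbb F_\pi|$. Let $Y_1,\dots,Y_{16}\subseteq\mathbb F_\pi$ each have more than $Q^{5/8}$ elements. For a nontrivial additive character $\psi$ we have the standard bound
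$$\Bigl|\sum_{y\in Y_i,\,y'\in Y_j}\psi(yy')\Bigr|\le(Q|Y_i||Y_j|)^{1/2}.$$
Hence each element of $\mathbb F_\pi$ has at least
$$Q^{-1}\Bigl(\prod_i|Y_i|-(Q-1)Q^4\prod_i|Y_i|^{1/2}\Bigr)>0$$
representations as $\sum_i y_{2i-1}y_{2i}$ with $y_i\in Y_i$. So $\Phi$ reduces to $\bar c$ at some point of the box. By $\pi$-adic continuity, it does so on a smaller box. This proves the claim.

Let $h$ be admissible, with splitting field $\Omega/k(t)$ and Galois group $G$. We use the standard local step in the proof of Hilbert's irreducibility theorem; see [Ek]. Let $\sigma\in G$. Suppose that $\pi$ has large norm, and that its Frobenius class in the constant field of $\Omega$ is that of $\sigma$. Then, by Lang–Weil, some $\bar c\in\mathbb F_\pi^r$ off the discriminant of $h$ has Frobenius class that of $\sigma$. By Chebotarev's theorem, such $\pi$ have positive density.

Start from any box, and apply the claim successively for all $\sigma\in G$. We obtain a smaller box such that, for each $c$ in its image, the discriminant is nonzero at $c$ and the decomposition group at $c$ meets every conjugacy class of $G$. Such a subgroup equals $G$. So every box contains a box that $\Phi$ maps into $H(h)$.

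Let $D$ be the image of such a box for $g$. Then (a) holds by the choice of $A$, and (b) follows by shrinking this box again. ∎

## 7. Proof of Theorem C

Finite fields satisfy (1) trivially, and global fields satisfy it by [Di, DL]. Let $K$ be any other finitely generated field.

**Reductions.** We may replace $K$ by a finite extension $K_1$. Indeed, a pair $K^*\subseteq K^{**}$ over $K$ gives a pair $K^*\otimes_KK_1\subseteq K^{**}\otimes_KK_1$ over $K_1$. If the latter is regular, then $K^{**}\otimes_{K^*}\overline{K^*}$ is a field.

Using a separating transcendence basis over the prime field, write $K$ as a regular extension of a global field $k$. Then $K=k(t)(\beta)$, where $t=(t_1,\dots,t_r)$ and the minimal polynomial $g$ of $\beta$ is admissible. Let $N$ be its degree. After translating $t$, we may assume that $g(0,X)$ is separable.

There are infinitely many geometric isogeny classes of elliptic curves over $k$. Choose $E$ that is not a geometric isogeny factor of the Albanese variety of $K/k$. Then $E(Kk_1)=E(k_1)$ for all finite $k_1/k$. The curve $E$ has infinite rank over the separable closure of $k$ [FJ]. After a finite separable extension of $k$, we may therefore assume that $E(k)$ has rank at least $6$ and that $k$ has no real places.

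Choose a finite place $v_0$, non-dyadic in characteristic zero, at which $g$ is integral and $g(0,X)$ has a simple root in the residue field. In positive characteristic, extend the constants so that $v_0$ has degree one.

**The formula.** Fix $n\ge2$. Take $\theta$ from Proposition 5.1, and take $D$ and $\Delta$ from Proposition 6.1. Write the formula $\rho$ of Proposition 4.1 as
$$\exists y\ \bigwedge_iP_i(a,y)=0,$$
where the $P_i$ are polynomials over $k$.

Let $\theta_c$ be $\theta$ with $u$ replaced by $t-c$. Define
$$O(c,\delta)=\Bigl\{\sum_{j<N}x_j\beta^j:K\models\theta_c(x_j,\delta)\text{ for all }j\Bigr\},\qquad I(c,\delta)=\sum_{i=1}^r(t_i-c_i)\,O(c,\delta).$$
These sets are diophantine, uniformly in $c$ and $\delta$. For a monic $f$ of degree $n$, let $\Psi_n(f)$ be the following existential statement.

> There are $c\in D$, $\delta\in\Delta$, $e\in K^\times$ and a tuple $y$ from $O(c,\delta)$ such that the coefficients $a$ of $f_e=e^nf(X/e)$ lie in $O(c,\delta)$, and all $P_i(a,y)$ lie in $I(c,\delta)$.

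**If $\Psi_n(f)$ holds, then $f$ has no root in $K$.** Since $c\equiv0$ modulo $v_0$, Hensel's lemma gives a root of $g(c+u,X)$ in $k_{v_0}[[u]]$. This yields a $k$-embedding $K\to\mathbb K$ with $t\mapsto c+u$ and $\beta\in\mathcal O_w$.

Let $k'$ be the residue field of $w$ on $K$. The residue field on $k(t)$ is $k$, so $[k':k]\le N$. Also $k'$ contains a root of the irreducible separable polynomial $g(c,X)$. So $k'/k$ is separable of degree exactly $N$.

By Proposition 5.1(a), $O(c,\delta)$ lies in $\mathcal O_w$, and $I(c,\delta)$ lies in its maximal ideal. Hence the reduction of $f_e$ satisfies $\rho$ in $k'$, and so has no root there. A root of $f_e$ in $K$ would lie in $\mathcal O_w$ and would reduce to such a root. So $f$ has no root in $K$.

**If $f$ is irreducible and separable, then $\Psi_n(f)$ holds.** Put $R=k[t][\beta]$, and choose $e$ with $f_e\in R[X]$. The ring $R'=R[X]/(f_e)$ is free of rank $nN$ over $k[t]$. It contains a primitive element for its fraction field over $k(t)$. The minimal polynomial $h$ of this element is admissible.

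Choose $c\in D\cap H(h)$. The map $k[X]/(h(c,X))\to R'/(t-c)$ is an isomorphism, because its source is a field and the dimensions agree. So the reduction of $f_e$ is irreducible and separable over $k'=R/(t-c)$, which is a separable extension of $k$ of degree $N$. This reduction therefore satisfies $\rho$.

Lift the witnesses to a tuple $y$ from $R$. Then $P_i(a,y)=\sum_j(t_j-c_j)r_{ij}$ with $r_{ij}\in R$. By Propositions 5.1(b) and 6.1(c), there is $\delta\in\Delta$ such that $O(c,\delta)$ contains all the $r_{ij}$ and all entries of $a$ and $y$. Thus $\Psi_n(f)$ holds.

**Conclusion.** Both implications are first-order statements, so they hold in every elementary extension of $K$. Let $K^*\subseteq K^{**}$ be a pair over $K$. It is separable: in characteristic $p$, a $p$-basis of $K$ is finite and remains a $p$-basis of both fields.

Suppose $\alpha\in K^{**}\setminus K^*$ is algebraic over $K^*$. Its minimal polynomial $f$ is irreducible and separable, of some degree $n\ge2$. So $\Psi_n(f)$ holds in $K^*$. Being existential, it also holds in $K^{**}$. Then $f$ has no root in $K^{**}$, a contradiction.

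Hence $K^{**}/K^*$ is regular. This is (1), and (2)–(4) follow. ∎
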